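\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CeP}{\mathsf{C}_{=}\mathsf{P}}
\let\leq\leqslant
\let\geq\geqslant

\title{When even and odd Eulerian trails cancel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Number the arcs of a digraph, and give each Eulerian trail the sign of the order in which it uses them. For which digraphs do the signs add up to zero? Swan showed that this happens whenever there are at least twice as many arcs as vertices, which is the Amitsur--Levitzki theorem. We answer the question for every digraph by proving that the signed count is a product of factorials and a single Pfaffian. The formula contains both Swan's theorem and the BEST theorem, and it can be evaluated in polynomial time. We also show that the corresponding question for undirected graphs, studied by Hutchinson, is $\CeP$-complete. So it has no good characterization unless the polynomial hierarchy collapses.
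\end{abstract}

\section{Introduction}

Eulerian trails describe how matrix units multiply. Let $D$ be a digraph with $n$ vertices and arcs $e_1,\dots,e_m$. An Eulerian trail $T=e_{\pi(1)}\cdots e_{\pi(m)}$ has a sign $\sgn(T)=\sgn(\pi)$, and we write $S(D;a,b)$ for the sum of the signs of all Eulerian trails from $a$ to $b$. If we associate the matrix unit $E_{uv}$ with each arc from $u$ to $v$, then $S(D;a,b)$ is the $(a,b)$-entry of the value of the \emph{standard polynomial}
\[
s_m(x_1,\dots,x_m)=\sum_{\pi\in\mathfrak S_m}\sgn(\pi)\,x_{\pi(1)}\cdots x_{\pi(m)}
\]
at these $m$ matrices. We say that $(D,a,b)$ \emph{cancels} if $S(D;a,b)=0$. Swan~\cite{Swan} proved that every digraph with $m\geq 2n$ cancels. This is equivalent to the theorem of Amitsur and Levitzki~\cite{AL} that $s_{2n}$ vanishes on $n\times n$ matrices.

Skew-symmetric matrices lead in the same way to undirected graphs. Give each edge of a graph $G$ a reference orientation, and multiply the sign of a trail by $-1$ for each edge that it traverses backwards. The resulting sum $S(G;a,b)$ is an entry of the value of $s_m$ at the matrices $E_{uv}-E_{vu}$. Every graph with $m\geq 2n-2$ cancels~\cite{Kostant,Rowen,Hutchinson,Owens}, and Hutchinson~\cite{Cancelling,Hutchinson} studied cancelling graphs in their own right.

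Both bounds are sharp, but many sparser graphs cancel too. To our knowledge, no criterion for cancellation was known in either setting. We settle both problems: the directed one has an exact solution, and the undirected one is intractable.

Call $(D,a,b)$ an \emph{instance} if every vertex $v$ satisfies
\[
d(v):=\deg^-(v)+[v=a]=\deg^+(v)+[v=b]\geq 1,
\]
where $[\,\cdot\,]$ is $1$ if the statement holds and $0$ otherwise. After deleting isolated vertices, this condition is necessary for an Eulerian trail from $a$ to $b$ to exist. Such a trail visits $v$ exactly $d(v)$ times. Adding a pendant arc at $a$ changes the parity of $m$ and preserves the signed count (Lemma~\ref{lem:parity}), so the following formula covers every digraph.

\begin{theorem}\label{thm:pfaffian}
Let $(D,a,b)$ be an instance with an even number of arcs. Let $P$ be the matrix indexed by the arcs in which $P_{ef}=1/d(v)$ if $e$ enters and $f$ leaves the same vertex $v$, and $P_{ef}=0$ otherwise. Then
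\[
S(D;a,b)=\Pf\bigl(P-P^{\mathsf T}\bigr)\prod_{v\in V(D)}d(v)!\,.
\]
In particular, $S(D;a,b)$ can be computed in polynomial time.
\end{theorem}

We use Theorem~\ref{thm:pfaffian} to identify the obstructions. The \emph{split graph} of $D$ is the bipartite multigraph $B$ with two nodes $v^+$ and $v^-$ for each vertex $v$, and an edge $u^+v^-$ for each arc from $u$ to $v$. Two parallel edges count as a cycle. For components $C$ and $C'$ of $B$, let $w(C,C')$ be the sum of $d(v)$ over all $v$ with $v^+\in C$ and $v^-\in C'$. Let $L$ be the skew-symmetric matrix with entries $w(C,C')-w(C',C)$. If $m$ is odd, we delete from $L$ the row and column of the component that contains $a^-$. An empty matrix has determinant and Pfaffian $1$.

\begin{theorem}\label{thm:structure}
An instance $(D,a,b)$ cancels if and only if its split graph has a cycle or $L$ is singular. Moreover, if the split graph is a forest, then
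\[
|S(D;a,b)|=|\Pf L|\prod_{v\in V(D)}(d(v)-1)!\,.
\]
\end{theorem}

A forest on $2n$ nodes has fewer than $2n$ edges, so Swan's theorem follows at once. When every arc is subdivided, all trails have the same sign and the formula becomes the BEST theorem (Corollary~\ref{cor:best}). The second obstruction is not implied by the first. For example, a directed triangle with a loop at $a=b$ has two Eulerian trails, of opposite signs. Its split graph is a forest with two components, and $L=0$.

For undirected graphs we prove the following.

\begin{theorem}\label{thm:hard}
Deciding whether $S(G;a,b)=0$ is $\CeP$-complete under polynomial-time many-one reductions. This holds even for simple bipartite graphs $G$ whose only vertices of odd degree are $a$ and $b$.
\end{theorem}

For such a graph, $S(G;a,b)=0$ exactly when the whole matrix value of $s_m$ is zero. The class $\CeP$ contains $\mathsf{coNP}$, and it is not contained in the polynomial hierarchy unless that hierarchy collapses~\cite{TodaOgiwara}. So, barring a collapse, neither cancellation nor its failure has short certificates in general.

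Our hard instances have many vertices of degree two. We do not know whether the undirected problem becomes easy in the extremal case $m=2n-3$.

\subsection*{Related Work}

The BEST theorem~\cite{BEST,TutteSmith} counts the Eulerian trails of a digraph without signs. Macris and Pul\'e~\cite{MacrisPule} gave another determinantal formula for this number when all in-degrees and out-degrees are two. For undirected graphs, Brightwell and Winkler~\cite{BW} proved that the unsigned count is $\#\mathsf P$-complete. Their theorem implies that $S(G;a,b)$ is hard to compute, but it does not address whether the sum vanishes.

Signed counts have been a working tool for polynomial identities since Swan's paper. Szigeti, Tuza, and R\'ev\'esz~\cite{STR} used his theorem to associate matrix identities with Eulerian digraphs; we sharpen their condition in Corollary~\ref{cor:identities}. Dzhumadil'daev and Yeliussizov~\cite{DY} studied signed decompositions into trails in connection with the Weyl algebra. Brassil and Reichstein~\cite{BR} and Lin, Tang, and Zhao~\cite{LTZ} evaluated signed counts for particular families of digraphs in their work on the Dixon--Pressman conjecture. The arguments in these papers are tailored to the digraphs at hand.

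Our use of anticommuting variables follows Rosset's proof~\cite{Rosset} of the Amitsur--Levitzki theorem. In the hardness proof we reverse a subcircuit in order to change a sign. This operation goes back to Kotzig~\cite{Kotzig}, and Kim, McCarty, and McFarland~\cite{KMM} use it to produce Eulerian trails with different labels in a group-labeled graph.

\subsection*{Outline}

Section~\ref{sec:prelim} fixes notation and removes the assumption on the parity of $m$. We prove Theorem~\ref{thm:pfaffian} in Section~\ref{sec:formula}. In Section~\ref{sec:structure} we deduce Theorem~\ref{thm:structure} and give its consequences. Section~\ref{sec:undirected} contains the proof of Theorem~\ref{thm:hard}.

\section{Preliminaries}\label{sec:prelim}

Graphs and digraphs are finite and have at least one edge. Digraphs may have loops and parallel arcs, and undirected graphs may have parallel edges. We do not assume that an instance is connected. Renumbering the edges, or changing reference orientations, multiplies the signed count by $\pm1$ and so does not affect cancellation.

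Let $\Lambda$ be the exterior algebra over $\mathbb Q$ with one generator $z_e$ for each arc $e$. Elements of degree one anticommute and square to zero, and elements of even degree are central. For $\omega\in\Lambda$, we write $\langle\omega\rangle$ for the coefficient of $z_{e_1}\cdots z_{e_m}$ in $\omega$. If $m$ is even and $A$ is a skew-symmetric matrix indexed by the arcs, then
\begin{equation}\label{eq:pf}
\Pf A=\Bigl\langle\exp\Bigl(\sum_{i<j}A_{e_ie_j}z_{e_i}z_{e_j}\Bigr)\Bigr\rangle
\qquad\text{and}\qquad(\Pf A)^2=\det A .
\end{equation}
The Pfaffian of a rational matrix can be computed in polynomial time by elimination. We also use Jacobi's identity in the following form. If $W$ is an invertible matrix, then a principal minor of $W$ equals $\det W$ times the complementary principal minor of $W^{-1}$.

\begin{lemma}\label{lem:parity}
Let $(D,a,b)$ be an instance. Obtain $D'$ by adding a new vertex $a'$ and an arc $e_0$ from $a'$ to $a$, placed first in the order of the arcs. Then $(D',a',b)$ is an instance with $d(a')=1$ and with the same values $d(v)$ for $v\in V(D)$. Moreover, $S(D';a',b)=S(D;a,b)$.
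\end{lemma}
\begin{proof}
The new arc entering $a$ takes the place of the term $[v=a]$ in the definition of $d$. The Eulerian trails of $D'$ from $a'$ to $b$ are exactly the trails $e_0T$, where $T$ is an Eulerian trail of $D$ from $a$ to $b$, and $\sgn(e_0T)=\sgn(T)$.
\end{proof}

\section{The Pfaffian formula}\label{sec:formula}

Throughout this section, $(D,a,b)$ is an instance and $m$ is even. Our plan is to sum over all ways of pairing the arcs at each vertex, with a weight that vanishes unless the pairings form a single trail.

Let $I(v)$ be the set of arcs entering $v$, together with an extra symbol $\mathsf s$ if $v=a$. Let $O(v)$ be the set of arcs leaving $v$, together with an extra symbol $\mathsf t$ if $v=b$. Both sets have size $d(v)$. A \emph{transition system} $\tau$ consists of a bijection $\tau_v\colon I(v)\to O(v)$ for each vertex $v$. Following these bijections from $\mathsf s$ until we reach $\mathsf t$ gives a trail from $a$ to $b$, possibly empty. The remaining arcs are partitioned into closed trails. The transition systems with no closed trails correspond bijectively to the Eulerian trails from $a$ to $b$.

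Set $z_{\mathsf s}=z_{\mathsf t}=0$, and define
\[
\omega(\tau)=\prod_{v\in V(D)}\ \prod_{e\in I(v)}\bigl(1+z_ez_{\tau_v(e)}\bigr).
\]
All of the factors are central, so their order is irrelevant.

\begin{lemma}\label{lem:detect}
If $\tau$ corresponds to an Eulerian trail $T$, then $\langle\omega(\tau)\rangle=\sgn(T)$. Otherwise $\langle\omega(\tau)\rangle=0$.
\end{lemma}
\begin{proof}
First suppose that $\tau$ has a closed trail $f_1\cdots f_\ell$. The generators $z_{f_1},\dots,z_{f_\ell}$ occur only in the subproduct
\[
\prod_{i=1}^{\ell}\bigl(1+z_{f_i}z_{f_{i+1}}\bigr),\qquad\text{where }f_{\ell+1}=f_1 .
\]
So it is enough to show that this subproduct has no component of degree $\ell$. This is clear if $\ell$ is odd. If $\ell$ is even, then a term containing each generator once must use every second factor. Hence the component of degree $\ell$ is
\[
z_{f_1}z_{f_2}\cdots z_{f_\ell}+z_{f_2}\cdots z_{f_\ell}z_{f_1}=0 .
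\]

Now suppose that $\tau$ corresponds to $T=f_1\cdots f_m$. Then $\omega(\tau)=\prod_{i=1}^{m-1}(1+z_{f_i}z_{f_{i+1}})$. The only term containing every generator uses the factors with $i$ odd. It equals $z_{f_1}\cdots z_{f_m}=\sgn(T)\,z_{e_1}\cdots z_{e_m}$.
\end{proof}

Next we carry out the sum at a single vertex. Write
\[
\alpha_v=\sum_{e\in I(v)}z_e\qquad\text{and}\qquad\beta_v=\sum_{f\in O(v)}z_f .
\]

\begin{lemma}\label{lem:vertex}
For every vertex $v$,
\[
\sum_{\tau_v}\ \prod_{e\in I(v)}\bigl(1+z_ez_{\tau_v(e)}\bigr)=d(v)!\,\exp\bigl(\alpha_v\beta_v/d(v)\bigr),
\]
where the sum is over all bijections $\tau_v\colon I(v)\to O(v)$.
\end{lemma}
\begin{proof}
Expand the left side as the sum, over all $J\subseteq I(v)$ and all $\tau_v$, of $\prod_{e\in J}z_ez_{\tau_v(e)}$. Fix a set $J$ containing two distinct elements $e$ and $e'$. Exchanging $\tau_v(e)$ with $\tau_v(e')$ is an involution on the bijections, and it negates the term. So $J$ contributes zero.

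The empty set contributes $d(v)!$. Each pair in $I(v)\times O(v)$ belongs to $(d(v)-1)!$ bijections, so the sets of size one contribute $(d(v)-1)!\,\alpha_v\beta_v$ in total. The lemma follows because $(\alpha_v\beta_v)^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pfaffian}]
The bijections at different vertices are chosen independently. Thus Lemmas~\ref{lem:detect} and~\ref{lem:vertex} give
\[
S(D;a,b)=\Bigl\langle\sum_\tau\omega(\tau)\Bigr\rangle
=\Bigl\langle\exp\Bigl(\sum_v\frac{\alpha_v\beta_v}{d(v)}\Bigr)\Bigr\rangle\prod_vd(v)!\,.
\]
The argument of the exponential is
\[
\sum_{e,f}P_{ef}\,z_ez_f=\sum_{i<j}\bigl(P_{e_ie_j}-P_{e_je_i}\bigr)z_{e_i}z_{e_j}.
\]
Now apply~\eqref{eq:pf}.
\end{proof}

\section{The structure of cancelling digraphs}\label{sec:structure}

The matrix $P-P^{\mathsf T}$ factors through the incidence matrix of the split graph. This lets us replace it by a matrix indexed by the components of that graph.

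\begin{proof}[Proof of Theorem~\ref{thm:structure}]
First assume that $m$ is even, and let $A=P-P^{\mathsf T}$. Let $N$ be the $m\times 2n$ incidence matrix of $B$. So the row of an arc from $u$ to $v$ has ones in the columns $u^+$ and $v^-$, and zeros elsewhere. Let $\Omega$ be the matrix indexed by the nodes of $B$ whose nonzero entries are
\[
\Omega(v^-,v^+)=1/d(v)\qquad\text{and}\qquad\Omega(v^+,v^-)=-1/d(v).
\]
Then $A=N\Omega N^{\mathsf T}$ and $\det\Omega=\prod_vd(v)^{-2}$. The nonzero entries of $\Omega^{-1}$ are $\Omega^{-1}(v^+,v^-)=d(v)$ and $\Omega^{-1}(v^-,v^+)=-d(v)$.

Suppose that $B$ has a cycle. The cycle is even, so the alternating sum of its rows in $N$ is zero. Hence $A$ is singular, and $(D,a,b)$ cancels by Theorem~\ref{thm:pfaffian}.

Thus we may assume that $B$ is a forest. It has $2n-m$ components, which is an even number.

\begin{claim}\label{clm:det}
We have $\det A=\det\Omega\cdot\det L$.
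\end{claim}
\begin{proof}
Choose a root in each component. Extend $N$ to a square matrix $R$ by adding, for each root, a row with a single one in the column of that root. Match each root with its new row, and each other node with the edge to its parent. If we order the nodes by distance from the roots, then $R$ becomes triangular with ones on the diagonal. So $\det R=\pm1$.

Let $K$ have one row for each component $C$, with entry $1$ at the nodes $v^+\in C$, entry $-1$ at the nodes $v^-\in C$, and zeros elsewhere. Then $NK^{\mathsf T}=0$, and the product of the new rows of $R$ with $K^{\mathsf T}$ is a diagonal matrix $\Sigma$ with diagonal entries $\pm1$. Therefore the last $2n-m$ columns of $R^{-1}$ form the matrix $K^{\mathsf T}\Sigma$. From the entries of $\Omega^{-1}$ we get $K\Omega^{-1}K^{\mathsf T}=-L$.

Now let $W=R\Omega R^{\mathsf T}$. Its leading $m\times m$ block is $A$. The complementary block of $W^{-1}=(R^{-1})^{\mathsf T}\Omega^{-1}R^{-1}$ is $-\Sigma L\Sigma$, which has determinant $\det L$ since its order is even. As $\det W=\det\Omega$, the claim follows from Jacobi's identity.
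\end{proof}

By Claim~\ref{clm:det}, $|\Pf A|=|\Pf L|/\prod_vd(v)$. Together with Theorem~\ref{thm:pfaffian}, this proves the theorem for even $m$.

Finally, suppose that $m$ is odd, and let $D'$ be as in Lemma~\ref{lem:parity}. Its split graph is obtained from $B$ by attaching a leaf $(a')^+$ to $a^-$ and adding an isolated node $(a')^-$. So it is a forest exactly when $B$ is. In the matrix $L'$ of $D'$, the row of the new component $\{(a')^-\}$ has a single nonzero entry. This entry is $-1$, and it lies in the column of the component containing $a^-$. Expanding along this row and then along the corresponding column gives $\det L'=\det L$. Since $d(a')=1$, the result for $D'$ implies the result for $D$.
\end{proof}

At the extremal number of arcs, only the first obstruction remains.

\begin{corollary}\label{cor:extremal}
Let $(D,a,b)$ be an instance with $n$ vertices and $2n-1$ arcs. If its split graph is a tree, then $|S(D;a,b)|=\prod_v(d(v)-1)!$. Otherwise it cancels.
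\end{corollary}
\begin{proof}
The split graph is either a tree or has a cycle. In the first case $L$ is empty.
\end{proof}

We next recover the BEST theorem, in the form that we need in Section~\ref{sec:undirected}. Let $M$ be the matrix in which $M_{uv}$ is the number of arcs from $u$ to $v$. Let $\Delta=\diag(\deg^+)-M$, and let $\Delta_b$ be obtained from $\Delta$ by deleting the row and column of $b$. By the matrix-tree theorem, $\det\Delta_b$ counts the spanning arborescences directed towards $b$. In particular it is non-negative.

\begin{corollary}[\cite{BEST,TutteSmith}]\label{cor:best}
An instance $(D,a,b)$ has exactly $\det\Delta_b\cdot\prod_v(d(v)-1)!$ Eulerian trails from $a$ to $b$.
\end{corollary}
\begin{proof}
Subdivide every arc once, and number its two halves consecutively. Then every Eulerian trail has sign $+1$. The split graph is a forest of stars centered at the nodes $v^+$ and $v^-$ with $v\in V(D)$. Listing the stars centered at the nodes $v^+$ first, we have
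\[
L=\begin{pmatrix}0&Y\\-Y^{\mathsf T}&0\end{pmatrix},\qquad\text{where }Y=\diag(d)-M=\Delta+E_{bb}.
\]
Since $\Delta$ is singular, $\det Y=\det\Delta_b$. So $|\Pf L|=\det\Delta_b$, and Theorem~\ref{thm:structure} applies.
\end{proof}

Together with Theorem~\ref{thm:pfaffian}, this determines the numbers of even and of odd Eulerian trails separately, in polynomial time.

Our last consequence concerns the \emph{Eulerian polynomial} of an instance, defined by
\[
p_D=\sum_{T=f_1\cdots f_m}\sgn(T)\,x_{f_1}\cdots x_{f_m},
\]
where the sum is over all Eulerian trails from $a$ to $b$ and the variables do not commute. Szigeti, Tuza, and R\'ev\'esz~\cite{STR} proved the case $X=Y=V(D)$ of the following statement.

\begin{corollary}\label{cor:identities}
Let $(D,a,b)$ be an instance and $q$ a positive integer. For $X\subseteq V(D)$, write $c(X)=\sum_{v\in X}\min(q,d(v))$. Suppose that there are non-empty sets $X,Y\subseteq V(D)$ such that at least $c(X)+c(Y)$ arcs have their tail in $X$ and their head in $Y$. Then $p_D$ vanishes on $q\times q$ matrices over every commutative ring.
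\end{corollary}
\begin{proof}
By multilinearity, we may substitute a matrix unit $E_{i(e)j(e)}$ for each $x_e$. Define a digraph $\hat D$ on $V(D)\times\{1,\dots,q\}$ by replacing each arc $e$ from $u$ to $v$ with an arc from $(u,i(e))$ to $(v,j(e))$. The $(i,j)$-entry of the value of $p_D$ is then $S(\hat D;(a,i),(b,j))$.

We may assume that $\hat D$ has an Eulerian trail from $(a,i)$ to $(b,j)$, and we delete its isolated vertices. This trail visits the copies of $v$ a total of $d(v)$ times, so at most $\min(q,d(v))$ copies remain. The arcs from $X$ to $Y$ therefore give at least $c(X)+c(Y)$ edges of the split graph of $\hat D$, on at most $c(X)+c(Y)$ nodes. These edges contain a cycle, so the entry is zero by Theorem~\ref{thm:structure}.
\end{proof}

\section{The undirected case}\label{sec:undirected}

A language is in $\CeP$ if there is a nondeterministic polynomial-time machine that has equally many accepting and rejecting paths exactly on the words of the language. The standard complete problem asks whether a given Boolean circuit accepts exactly half of its inputs; see~\cite{Wagner,FFK}. We reduce this problem to cancellation in three steps.

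First we dispose of the signs of the permutations. Let $H$ be a loopless graph with reference orientations, in which some edges are designated as \emph{twisted}. Let $Z(H;a,b)$ be the sum, over all Eulerian trails $T$ from $a$ to $b$, of $(-1)^{t(T)}$, where $t(T)$ is the number of twisted edges that $T$ traverses backwards.

\begin{lemma}\label{lem:subdivide}
Obtain $G$ from $H$ by replacing each twisted edge with a path of length $2$, and each other edge with a path of length $4$. Orient each path in the direction of the edge it replaces, and number its edges consecutively in that direction. Then $G$ is simple and bipartite, and $S(G;a,b)=Z(H;a,b)$ for all $a,b\in V(H)$.
\end{lemma}
\begin{proof}
The first assertion holds since $H$ is loopless and all of the paths have positive even length. An Eulerian trail of $G$ from $a$ to $b$ traverses each path as a block, so these trails correspond to those of $H$. Rearranging blocks of even length is an even permutation. Traversing a block of length $\ell$ backwards contributes $(-1)^{\ell(\ell-1)/2}$ from the order of its edges and $(-1)^\ell$ from their orientations. The product is $-1$ for $\ell=2$ and $+1$ for $\ell=4$.
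\end{proof}

Second, we encode a system of constraints. A \emph{balanced system} consists of Boolean variables, some of which are \emph{marked}, and of \emph{constraints}. Each constraint $c$ is a list of $2r_c$ variables, where $r_c\geq1$ and repetitions are allowed. It is satisfied when exactly $r_c$ of its entries are true. We require each variable $x$ to have $k_x\geq1$ occurrences in the constraints. The \emph{sign} of a solution is $-1$ if an odd number of marked variables are false, and $+1$ otherwise. The \emph{gap} of the system is the sum of the signs of its solutions.

\begin{proposition}\label{prop:gadget}
Given a balanced system with gap $\gamma$, we can construct in polynomial time a loopless graph $H$ with twisted edges, whose only vertices of odd degree are $a$ and $b$, so that $Z(H;a,b)=\kappa\gamma$ for a positive integer $\kappa$.
\end{proposition}
\begin{proof}
Begin with two vertices $a$ and $b$, an edge from $a$ to $b$, and one vertex for each constraint. For each variable $x$, with $k=k_x$, add a \emph{gadget} on new vertices $u_1,v_1,\dots,u_k,v_k$. For $j=1,\dots,k$, the gadget has the following edges, with the stated reference orientations:
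\begin{itemize}
\item two parallel edges $f_j$ and $f_j'$ from $u_j$ to $v_j$;
\item an edge $g_j$ from $v_j$ to $u_{j+1}$, where $u_{k+1}=u_1$;
\item an edge to $u_j$ from the constraint containing the $j$th occurrence of $x$;
\item an edge from $v_j$ to $b$.
\end{itemize}
The twisted edges are all of the edges $f_j$ and $g_j$, except that $g_1$ is not twisted when $x$ is marked. Write $\rho=\sum_cr_c$. The vertices $u_j$ and $v_j$ have degree $4$, a constraint $c$ has degree $2r_c$, the vertex $a$ has degree $1$, and $b$ has degree $2\rho+1$.

An Eulerian trail from $a$ to $b$ directs every edge of $H$. The resulting orientation $O$ is \emph{admissible}, meaning that the edge $ab$ leaves $a$ and that every vertex other than $a$ and $b$ has equal in-degree and out-degree. Let $\sigma(O)$ be $-1$ if an odd number of twisted edges point backwards in $O$, and $+1$ otherwise. Let $N(O)$ be the number of directed Eulerian trails of $O$ from $a$ to $b$. Then
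\begin{equation}\label{eq:orient}
Z(H;a,b)=\sum_{O\text{ admissible}}\sigma(O)\,N(O).
\end{equation}

\begin{claim}\label{clm:reverse}
The admissible orientations in which some pair $f_j,f_j'$ forms a directed circuit contribute zero to~\eqref{eq:orient}.
\end{claim}
\begin{proof}
Fix an order on all such pairs of edges of $H$. Given $O$, reverse the first pair that forms a directed circuit. This does not change which pairs form directed circuits, so it is an involution. The new digraph differs from the old one only in the names of two arcs, so it is admissible and $N$ is unchanged. Exactly one of the two reversed edges is twisted, so $\sigma$ is negated.
\end{proof}

Consider one of the remaining admissible orientations. If $f_j$ and $f_j'$ both point forwards, then the other two edges at $u_j$ enter $u_j$, and the other two edges at $v_j$ leave $v_j$. So all edges at $u_j$ and $v_j$ point forwards. Similarly, if $f_j$ and $f_j'$ point backwards, then so do all edges at $u_j$ and $v_j$. The edge $g_j$ passes this choice on to the next pair. Hence each gadget points entirely forwards or entirely backwards.

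Declare a variable true when its gadget points forwards. A constraint has equal in-degree and out-degree exactly when it is satisfied. Thus the remaining orientations correspond bijectively to the solutions of the system. The gadget of $x$ has $2k_x-1$ twisted edges if $x$ is marked, and $2k_x$ otherwise. So $\sigma(O)$ is the sign of the solution that corresponds to $O$.

\begin{claim}\label{clm:constant}
Every orientation $O$ corresponding to a solution has
\[
N(O)=\rho!\,\prod_cr_c!\,\prod_x\bigl(4^{k_x}-2^{k_x}\bigr).
\]
\end{claim}
\begin{proof}
We apply Corollary~\ref{cor:best}. Exactly $\rho$ occurrences of variables are false, so $\rho$ arcs leave $b$ and $d(b)=\rho+1$. Also $d(a)=1$, $d(c)=r_c$, and $d(u_j)=d(v_j)=2$. Hence $\prod_v(d(v)-1)!=\rho!\prod_c(r_c-1)!$.

Every arc that is not incident with $b$ joins two vertices of one gadget, goes from a false gadget to a constraint, or goes from a constraint to a true gadget. So $\Delta_b$ is block triangular, with a diagonal block for $a$, for each constraint, and for each gadget. The block of $a$ is $(1)$, and the block of a constraint $c$ is $(r_c)$. The block of a gadget is $2I-Q$, where $Q$ is the weighted adjacency matrix of a directed cycle of length $2k_x$ whose weights are alternately $2$ and $1$. Its determinant is $4^{k_x}-2^{k_x}$, whichever way the cycle is directed. Multiplying these factors proves the claim.
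\end{proof}

The number in Claim~\ref{clm:constant} is positive and does not depend on the solution. We take it as $\kappa$, and the proposition follows from~\eqref{eq:orient} and Claim~\ref{clm:reverse}.
\end{proof}

Third, we express a circuit as a balanced system.

\begin{lemma}\label{lem:circuit}
Given a Boolean circuit $C$, we can construct in polynomial time a balanced system with gap $2\sum_w(-1)^{C(w)}$, where $w$ ranges over all inputs of $C$.
\end{lemma}
\begin{proof}
We may assume that $C$ consists of NAND gates with two inputs each, and that its output is the output of a gate. By adding gates whose outputs are unused, we may also assume that every input feeds some gate.

Take one variable for each input, two variables $y_g$ and $s_g$ for each gate $g$, and one further variable $z$. The variable $y_g$ represents the output of $g$. If the inputs of $g$ are represented by $x$ and $x'$, impose the constraint
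\[
(x,\ x',\ y_g,\ y_g,\ s_g,\ z).
\]
Mark $z$ and the variable $y_g$ of the output gate.

Identify false and true with $0$ and $1$. When $z=0$, the constraint reads $x+x'+2y_g+s_g=3$. According as $x+x'$ is $0$, $1$, or $2$, its unique solution $(y_g,s_g)$ is $(1,1)$, $(1,0)$, or $(0,1)$. In each case $y_g$ is the NAND of $x$ and $x'$. Thus every input $w$ extends to exactly one solution with $z=0$, and the sign of this solution is $(-1)^{C(w)}$.

Negating all of the variables is a bijection between the solutions with $z=0$ and those with $z=1$. It preserves signs, since exactly two variables are marked.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
To see that the problem is in $\CeP$, consider a machine that guesses a bit string of a suitable fixed length, where each sequence of $m$ oriented edges has exactly one encoding. If the string encodes an Eulerian trail from $a$ to $b$, the machine accepts or rejects according as this trail contributes $+1$ or $-1$. Otherwise it branches into one accepting path and one rejecting path. The numbers of accepting and rejecting paths differ by exactly $S(G;a,b)$.

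For hardness, let $C$ be a Boolean circuit. Apply Lemma~\ref{lem:circuit}, Proposition~\ref{prop:gadget}, and Lemma~\ref{lem:subdivide} in turn. In polynomial time we obtain a simple bipartite graph $G$, whose only vertices of odd degree are $a$ and $b$, with
\[
S(G;a,b)=2\kappa\sum_w(-1)^{C(w)}
\]
for some $\kappa>0$. This is zero exactly when $C$ accepts half of its inputs.
\end{proof}

\end{document}
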